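\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\overline{\mathscr M}}
\newcommand{\Mp}{\mathscr M^{+}}
\newcommand{\W}{\mathscr W}
\newcommand{\LL}{\mathscr L}
\newcommand{\NN}{\mathscr N}
\newcommand{\OO}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sT}{\mathsf T}
\newcommand{\genj}{\langle J\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hol}{\operatorname{hol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem 1.1}
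\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Tautological FJRW Classes]{The FJRW Classes of Homogeneous Singularities Are Tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fan-Jarvis-Ruan-Witten classes of every homogeneous singularity with symmetry group $\genj$ are tautological, in all genera and for all insertions, broad or narrow. The narrow classes are tautological even in the Chow ring. The latter holds for every Fermat polynomial and symmetry group whose Newton simplex has a regular unimodular triangulation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The last case of Witten's integrable hierarchies conjecture for simple singularities, that of $D_4$, was settled by Fan, Francis, Jarvis, Merrell and Ruan \cite{FFJMR}. Their obstacle was a correlator with broad insertions. They recovered it from a narrow correlator, which was concave and could therefore be written in tautological classes. For a simple singularity, Teleman's theorem \cite{Te} then makes the whole theory of \cite{FJR} tautological.

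For other singularities both tools give out. Concavity fails in positive genus, and semisimplicity fails already for $x^3+y^3+z^3$ with the group $\genj$. This leaves a basic question: \emph{do the FJRW classes lie in the tautological ring of $\MM_{g,n}$ at all?} It is the Landau-Ginzburg counterpart of a speculation of Levine and Pandharipande in Gromov-Witten theory \cite{LP}. We answer it for all homogeneous singularities.

We say that $(W,G)$ is \emph{of Fermat type} if $W$ has weights $1/r_1,\dots,1/r_N$, with integers $r_i\ge2$, and $J\in G\subset\prod\mu_{r_i}$. The $G$-invariant monomials of weighted degree one are the lattice points of a simplex. Following \cite{MR}, we call the pair \emph{breakable} if this simplex has a regular unimodular triangulation (Definition~\ref{df:break}). Write $R^*$ and $RH^*$ for the tautological rings in Chow and in cohomology. Our main result is the following.

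\begin{thm}\label{thm:main}\
\begin{enumerate}
\item If $(W,G)$ is a breakable pair of Fermat type, then every FJRW class with narrow insertions lies in $R^*(\MM_{g,n})$.
\item If $W$ is a non-degenerate homogeneous polynomial of degree $r\ge3$ and $G=\genj$, then every FJRW class, with arbitrary insertions, lies in $RH^*(\MM_{g,n})$.
\end{enumerate}
\end{thm}

Part (1) covers the pairs in (2), every pair of Fermat type in at most three variables, and the mirror quintic. For example, the primary FJRW classes of the quintic with insertions $J^2$ are zero-cycles. By (1) and \cite{GV}, each is a multiple of a zero-dimensional stratum, although $A_0(\MM_{g,n})$ can have infinite rank.

In Gromov-Witten theory, the analogues of (2) and (1) are due to Arg\"uz-Bousseau-Pandharipande-Zvonkine \cite{ABPZ} and Maulik-Ranganathan \cite{MR}. Both proofs degenerate the target. In FJRW theory, Gu\'er\'e \cite{Gu} computed the product of the class with $\lambda_g$ for chain polynomials. The logarithmic gauged linear sigma model \cite{CJRS,CJR} relates FJRW classes to so-called effective cycles. The all-genus Landau-Ginzburg/Calabi-Yau correspondence for the quintic has just been obtained in \cite{CCF,GJR}. We use neither a degeneration formula nor a comparison with Gromov-Witten theory.

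The difficulty is the following. A narrow class of Fermat type is a product of $N$ Witten classes, taken on a finite cover of $\MM_{g,n}$ which depends on $G$. Each factor is a Chern class corrected by a cycle of curves carrying a holomorphic differential. The product thus involves curves with $N$ holomorphic differentials, certain monomials in which have roots. This is a higher-rank double ramification locus. Its usual virtual class is tautological \cite{HS,MoR}, but we need a class reduced once for each differential. The root conditions prevent this class from being a product.

The new idea is that \emph{every} invariant monomial of degree one gives a holomorphic differential on the locus, and hence a way to reduce. In terms of Segre classes, reducing means dividing by a linear form. A triangulation gives a partial fraction identity, which trades the Fermat monomials for lattice bases, at the cost of boundary terms that we can control. For a lattice basis the root conditions disappear, and the reduced class is a product of Chern classes and divisors. Finally, as in \cite{FFJMR}, the broad classes are recovered from narrow ones. For this step we adapt the monodromy and gluing argument of \cite{ABPZ}.

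\section{Background and Notation}

Chow groups have rational coefficients, and ``variety'' includes integral Deligne-Mumford stacks. For a family of curves, $\EE^\vee=R^1\pi_*\OO$, and $\Jac$ is the semiabelian scheme of line bundles of multidegree zero.

Let $(W,G)$ be of Fermat type. Let $\Xi\subset\Z^N$ be the lattice of exponents of $G$-invariant Laurent monomials. Its dual $\Xi^\vee\subset\Q^N$ contains $q=(1/r_1,\dots,1/r_N)$. It also contains the vector $\Theta^\gamma\in[0,1)^N$ with $\exp(2\pi i\Theta^\gamma)=\gamma$, for each $\gamma\in G$. Put
\[
\cA=\{m\in\Xi\cap\Z_{\ge0}^N: q(m)=1\}.
\]
This set contains the Fermat exponents $f_i=r_i\epsilon_i$, where $\epsilon_i$ is the standard basis.

\begin{df}\label{df:break}
The pair is \emph{breakable} if there is a function $h:\cA\to\R$ such that, for every linear function $\ell$ with $\ell\le h$ on $\cA$, the set $\{m\in\cA:\ell(m)=h(m)\}$ is part of a $\Z$-basis of $\Xi$.
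\end{df}

The condition is open in $h$, so we take $h$ generic. If $N\le3$, a generic strictly convex $h$ works, by Pick's theorem. If $W$ is homogeneous and $G=\genj$, the simplex is a dilated standard simplex, and $h$ is constructed in \cite[Ch.~III]{KKMS}. If all $r_i=N$ and $G=\mu_N^N\cap SL_N$, the star subdivision at $(1,\dots,1)$ works.

By deformation invariance we may take $W=\sum x_i^{r_i}$. Let $\W$ be the smooth stack of stable twisted curves with line bundles $\LL_1,\dots,\LL_N$, sectors $\gamma_1,\dots,\gamma_n$, and compatible isomorphisms $\LL^\lambda\cong\omega_{\log}^{q(\lambda)}$ for $\lambda\in\Xi$. Assume that the sectors are \emph{narrow}, that is, all $\Theta_i^{\gamma_k}>0$. The total space of $\pi_*\LL_i$ has relative obstruction sheaf $R^1\pi_*\LL_i$ over $\W$. Pairing with $x_i^{r_i-1}$ gives a cosection, which vanishes only at $x_i=0$. The cosection localized class \cite{KL} is, up to sign, Witten's class $c(\LL_i)\in A^*(\W)$. We set
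\begin{equation}\label{eq:product}
\Lambda^W_{g,n}(\gamma_1,\dots,\gamma_n)=\text{const}\cdot st_*\prod_{i=1}^N c(\LL_i)\ \in A^*(\MM_{g,n}),
\end{equation}
with the non-zero normalizing constant of \cite{FJR}. By \cite{CLL} and the axiom for sums of singularities, its cohomology class is the FJRW class. Inserting $J$ corresponds to pulling back along a forgetful map, also in Chow \cite{CLL}.

For broad insertions we use only that the classes of \cite{FJR} form a cohomological field theory with unit, are defined over $\Q$, and are invariant under deformation of $W$.

\section{Reduced Classes}

\subsection{Presentations and Cosections}

Let $Z\subset Y$ be closed, with ideal $\mathscr I$. A \emph{presentation} of $Z$ is a vector bundle $N$ on $Z$ with a surjection $N^\vee\to\mathscr I/\mathscr I^2$. It embeds the normal cone in $N$, and so defines a bivariant class $N^!$. For a variety $V\to Y$ we have
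\begin{equation}\label{eq:segre}
N^![V]=\{c(N)\cap s(Z\times_YV,V)\}_{\dim V-\rk N},
\end{equation}
where $c(N)$ is the total Chern class; see \cite[Chs.~6, 17]{Fu} and \cite{Si}. A cosection $N\to\chi$, with $\chi$ a line bundle, is \emph{isotropic} if $\chi^\vee\to\mathscr I/\mathscr I^2$ is zero. If several isotropic cosections are jointly surjective, then their common kernel is again a presentation.

We need the following form of the functoriality theorem of \cite{KKP}.

\begin{lm}\label{lm:func}
Let $Z\subset Z'\subset Y$ have presentations $N$ and $N'$ in $Y$. Let $N\to N'|_Z$ be a surjection compatible with the maps to the conormal sheaves, with kernel $N''$. Then $N''$ presents $Z$ in $Z'$, and $N^!=N''^!N'^!$.
\end{lm}

\begin{proof}
The first claim is clear. For the second, we may assume that $Y$ is a variety. If $Z'=Y$, both sides are $e(N')N''^![Y]$. Otherwise, after blowing up, we may assume that $Z$ and $Z'=Z+D$ are Cartier divisors. Put $k=\rk N''$. Since $(1+Z+D)/(1+Z)=1+D/(1+Z)$, formula \eqref{eq:segre} gives
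\[
N^![Y]=e\bigl(N'/\OO(Z')\bigr)\Bigl(e(N'')+D\Bigl\{\frac{c(N'')}{1+Z}\Bigr\}_{k-1}\Bigr)\cap[Z].
\]
The two summands are $N''^![Z]$ and $N''^![D]$, because $\OO(Z)\subset N''$ on $Z\cap D$.
\end{proof}

All our cosections come from the residue theorem.

\begin{lm}\label{lm:res}
Let $C\to Y$ be a family of nodal curves, $E$ a sum of disjoint smooth sections, and $\chi$ a line bundle on $Y$. Let $\NN$ be a line bundle on $C$, trivialized over $Z$, and let $\varepsilon\in\EE^\vee\otimes\mathscr I/\mathscr I^2$ be the obstruction to extending the trivialization to first order. Suppose that $\eta$ is a section of $\omega(E)\otimes\NN^{-1}\otimes\chi$ modulo $\mathscr I^2$ which has no poles along $E$ over $Z$. Then
\[
\langle\varepsilon,\eta\rangle=\pm\sum_{e\in E}\operatorname{Res}_e\eta\qquad\text{in }\chi\otimes\mathscr I/\mathscr I^2 .
\]
\end{lm}

\begin{proof}
Work locally on $Y$, modulo $\mathscr I^2$. The bundle $\NN$ is given by a cocycle $1+\varepsilon_{ab}$. The section $\eta$ is given by local sections $\eta_a$ of $\omega(E)$ with $\eta_a-\eta_b=\pm\varepsilon_{ab}\eta$. Thus $\pm\varepsilon\eta\in R^1\pi_*\omega$ is the coboundary of the polar part of $\eta$, and its trace is the sum of the residues.
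\end{proof}

\begin{lm}\label{lm:BN}
Let $\NN$ be a line bundle of degree zero on a family $C\to Y$ of connected nodal curves of genus $g$. Assume that $\deg_X\NN<\#(X\cap X^c)$ for each proper subcurve $X$ of a fiber. Let $Z\subset Y$ be the locus where $\NN$ is trivial on fibers, with its presentation $\EE^\vee$.
\begin{enumerate}
\item The class $(\EE^\vee)^!$ pushes forward to $c_g(-R\pi_*\NN)$.
\item If $\eta:\NN\to\omega$ is non-zero on every fiber, then the class defined by $\ker\langle\,\cdot\,,\eta\rangle\subset\EE^\vee$ pushes forward to $c_{g-1}(-R\pi_*\NN)$.
\end{enumerate}
\end{lm}

\begin{proof}
A section supported on a proper subcurve $X$ vanishes on $X\cap X^c$, which the degree bound forbids. Hence every non-zero section on a fiber is a trivialization. Write $R\pi_*\NN=[A^0\to A^1]$. Then $Z$ is the zero scheme of $\OO(-1)\to A^1$ on $\PP(A^0)$. On $Z$ we have $A^1(1)-T_{\PP(A^0)/Y}=\EE^\vee$ in $K$-theory. By \eqref{eq:segre}, the localized Euler class is $(\EE^\vee)^!$. It pushes forward to $c_g(A^1-A^0)$.

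In case (2), $\eta$ gives a surjection $A^1\to R^1\pi_*\NN\to R^1\pi_*\omega=\OO$. Replace $A^1$ by its kernel and repeat the argument.
\end{proof}

Part (1) is the known Brill-Noether description of the double ramification cycle; see \cite{Mo}.

\subsection{Witten's Class}

The next lemma splits Witten's class into a Chern class and a reduced class. It is an elementary relative of the decomposition in \cite{CJRS}.

\begin{lm}\label{lm:witten}
Let $\beta:A\to B$ be a generically non-zero map of vector bundles on a smooth variety $S$, with $\rk B=b$. Let $p:\PP(A)\to S$ have hyperplane class $H$, and let $P\subset\PP(A)$ be the zero scheme of the induced section of $B(1)$. Let $\sigma:B(1)|_P\to\OO(r)$ be surjective and isotropic, with kernel $K$. Regard $\sigma$ as a cosection of degree $r-1$ on $\ker\beta\subset A$. Then the cosection localized class of $\ker\beta$ is
\[
p_*\Bigl(\Bigl\{\frac{c(B)}{1-H}\Bigr\}_{b-1}\cap[\PP(A)]-r\,K^![\PP(A)]\Bigr).
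\]
\end{lm}

\begin{proof}
Let $Y\to\PP(A)$ be the blow-up of $P$, with exceptional divisor $\Delta$. Put $Q=B/\OO(\Delta-H)$. On $\Delta$ the cosection induces a surjection $Q\to\OO((r-1)H)$, whose kernel we call $Q'$.

The total space of $\OO_Y(-H)$ is proper and birational over $A$, so we may compute there. The section $\beta$ vanishes on the sum of the zero section $Y$ and the preimage of $\Delta$. The first divisor contributes $e(Q)\cap[Y]$. On the second, the cosection vanishes to order $r-1$ along the zero section. By the definition of the localized Gysin map \cite{KL}, it contributes $-(r-1)e(Q')\cap[\Delta]$. Now
\[
c(Q)=\frac{c(B)}{1-H}-\Delta\frac{c(Q)}{1-H},\qquad
\frac{c(Q)}{1-H}\Big|_\Delta=r\frac{c(Q')}{1-H}-(r-1)c(Q').
\]
So the sum is $\{c(B)/(1-H)\}_{b-1}\cap[Y]-r\,e(Q'(1))\cap[\Delta]$. Finally, $e(Q'(1))\cap[\Delta]=K^![Y]$.
\end{proof}

\section{Reduced Double Ramification Cycles}

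\subsection{The Logarithmic Setting}\label{ss:log}

We recall the construction of \cite{Ho,MW}. It applies to any lattice $\Xi$ with an element $q\in\Xi^\vee$. Fix \emph{weights} $w_1,\dots,w_n\in\Xi^\vee$ with sum $(2g-2+n)q$.

A \emph{solution} on a tropical curve is a function $\alpha$ with values in $\Xi^\vee_\R$ which is linear on edges, with slopes in $\Xi^\vee$ and slope $w_k$ on the $k$th leg. The outgoing slopes at each vertex $v$ must sum to $(2g_v-2+n_v)q$. We normalize $\alpha$ to vanish at the vertex of the first leg. It is then unique, and only finitely many systems of slopes occur. Write $\alpha_\lambda$ for its value on $\lambda\in\Xi$.

Choose a smooth subdivision of the tropical moduli space in which the curves with a solution form a subcomplex, with constant slopes on each cone. It defines a modification $\sM\to\MM_{g,n}$, which we take to have simple normal crossings boundary. The subcomplex defines an open set $U\subset\sM$. We identify piecewise linear functions with boundary divisors. Below we meet finitely many further piecewise linear functions and polyhedral subsets on the stars of boundary strata. We fix the subdivision so that the functions are linear and of constant sign on cones, and the subsets are subcomplexes.

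Over $U$, the bundles
\[
\NN_\lambda=\omega_{\log}^{q(\lambda)}\Bigl(-\sum_kw_k(\lambda)p_k-\alpha_\lambda\Bigr)\otimes(T^*_{p_1})^{-w_1(\lambda)}
\]
have multidegree zero and are trivial along $p_1$. They define a morphism $U\to\sJ=\Hom(\Xi,\Jac)$. This morphism is proper by the valuative criterion: a multidegree zero limit is a twist by a vertical Cartier divisor, and that divisor is a solution. The preimage $Z$ of the zero section is therefore proper. It is presented by $\sT=\Hom(\Xi,\EE^\vee)$.

For a piecewise linear function $\mu$ there is a canonical rational section
\begin{equation}\label{eq:eta}
\eta_\lambda\ \text{ of }\ \omega_{\log}^{q(\lambda)}\otimes\NN_\lambda^{-1}\otimes\chi,\qquad c_1(\chi)=-w_1(\lambda)\psi_1-\mu .
\end{equation}
It vanishes to order $\alpha_\lambda(v)-\mu$ along the component $C_v$. When this order is zero, the orders of $\eta_\lambda|_{C_v}$ at the special points are the outgoing slopes of $\alpha_\lambda$.

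Let $\tau$ be a cone, with graph $\Gamma_\tau$. Let $V_\tau$ be its closed stratum, made to lie over $\MM_{\Gamma_\tau}=\prod_v\MM_{g_v,n_v}$ by the finite \'etale cover which labels the graph. Let $U_\tau$ and $Z_\tau$ be the preimages of $U$ and $Z$. A class on $V_\tau$ is \emph{tautological} if it is a sum of push-forwards from strata $V_\sigma$, $\sigma\supset\tau$, of polynomials in boundary divisors of $\sM$ and $\kappa$ and $\psi$ classes of $\MM_{\Gamma_\sigma}$. We use two known facts.

\begin{itemize}
\item[(L1)] Tautological classes are closed under products, and they push forward to $R^*(\MM_{g,n})$ \cite{MPS,PRSS}.
\item[(L2)] Let $\Xi=\Z$. After a subdivision, the universal curve has a semistable model with a piecewise linear function $\alpha$ such that $\NN=\omega_{\log}^q(-\sum w_kp_k-\alpha)$ satisfies the degree bound of Lemma~\ref{lm:BN}. Where a solution exists, the model is the stable one and $\alpha$ is the solution. This is the stable twist of \cite{HMPPS} for a small generic stability condition. The Chern classes of $R\pi_*\NN$ are tautological, by Grothendieck-Riemann-Roch \cite{Mo}.
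\end{itemize}

We now return to the lattice $\Xi$ of $(W,G)$. All cones $\tau,\sigma$ below belong to $U$.

\begin{df}
A \emph{plateau} for $m\in\cA$ on $\tau$ is a non-empty set $K$ of vertices of $\Gamma_\tau$ with two properties. The function $\alpha_m$ is constant on $K$, at every point of $\tau$. Every leg at $K$, and every edge leaving $K$, has positive slope for $\alpha_m$.
\end{df}

Given a plateau $K$, define $\mu_m$ on the star of $\tau$ as the minimum of $\alpha_m$ over the vertices lying over $K$. Use $\mu=\mu_m$ in \eqref{eq:eta}, write $\chi_m$ for the resulting line bundle, and put $y_m=c_1(\chi_m)$. Over $U_\tau$, the section $\eta_m$ restricts to a regular differential on the subcurve $C_K$, twisted by $\NN_m^{-1}\otimes\chi_m$. It is non-zero on every fiber. This gives a surjective cosection
\begin{equation}\label{eq:cosec}
\sT|_{Z_\tau}\to\chi_m,\qquad t\mapsto\langle t(m)|_{C_K},\eta_m\rangle,
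\end{equation}
which is isotropic for $Z_\tau\subset U_\tau$ by Lemma~\ref{lm:res}. For $\sigma\supset\tau$, the vertices over $K$ where $\alpha_m=\mu_m$ form a plateau on $\sigma$. Its cosection is the restriction of \eqref{eq:cosec}.

For a subset $F\subset\cA$ with a plateau $K_m$ for each $m\in F$, define
\begin{equation}\label{eq:R}
R(\tau,F)=\Bigl\{\frac{c(\sT)}{\prod_{m\in F}(1+y_m)}\cap s(Z_\tau,U_\tau)\Bigr\}_{\dim V_\tau-Ng+|F|}.
\end{equation}
When the cosections are jointly surjective, this is the class defined by their kernel. Since $Z_\tau$ is proper, we may regard $R(\tau,F)$ as a class on $V_\tau$.

\subsection{The Unimodular Case}

\begin{prop}\label{prop:unimod}
Let $F$ be given with plateaus on $\sigma$. Suppose that for each vertex $v$ of $\Gamma=\Gamma_\sigma$, the set $F_v=\{m\in F:v\in K_m\}$ is part of a basis of $\Xi$. Then the cosections are jointly surjective, and $R(\sigma,F)$ is tautological.
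\end{prop}

\begin{proof}
We cut out $Z_\sigma$ first by rank one conditions on subcurves, and then by gluing conditions.

\emph{The rank one conditions.} Complete each $F_v$ to a basis. A \emph{piece} is a pair $P=(\lambda_P,K_P)$ of one of two kinds:
\begin{itemize}
\item[(a)] $\lambda_P=m\in F$, and $K_P$ is a connected component of the subgraph spanned by $K_m$;
\item[(b)] $K_P$ is a vertex $v$ with no edges, and $\lambda_P$ is one of the vectors added to $F_v$.
\end{itemize}
The vectors of the pieces through a vertex form a basis. Those of the pieces through an edge form part of a basis.

Let $C_P\to V_\sigma$ be obtained by gluing the curves $C_v$, $v\in K_P$, along the edges of $K_P$. Mark the remaining half-edges, and weight them by the slopes of $\alpha_{\lambda_P}$. Then (L2) gives a bundle $\NN_P$. Over $U_\sigma$ it is the restriction of $\NN_{\lambda_P}$, up to a bundle from the base. Let $Z_P\subset V_\sigma$ be the locus where $\NN_P$ is trivial on fibers.

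In case (a) all weights are positive. After we subtract from the twisting function its minimum, there is thus a map $\NN_P\to\omega$ which is non-zero on every fiber. It gives a cosection with values in a line bundle $\chi_P$. Let $N_P$ be the presentation of Lemma~\ref{lm:BN}(2) in case (a), and that of Lemma~\ref{lm:BN}(1) in case (b). Put $Z'=\bigcap Z_P$ and $N'=\bigoplus N_P$. By Lemma~\ref{lm:BN}, the class $N'^![V_\sigma]$ pushes forward to a product of Chern classes of the complexes $-R\pi_*\NN_P$. It is tautological.

\emph{The gluing conditions.} The map $\bigoplus_PH_1(K_P)\lambda_P\to H_1(\Gamma,\Xi)$ is split injective, because the corresponding map on $1$-chains is. Choose a basis $\zeta_1,\dots,\zeta_s$ of a complement. The restriction homomorphism
\[
\Hom(\Xi,\Jac C)\to\prod_P\Jac C_P
\]
is an isomorphism on the quotients coming from the vertices. It is therefore surjective, and its kernel is a torus with coordinates $u_1,\dots,u_s$ given by the $\zeta_j$. So the $u_j$ are units on $Z'\cap U_\sigma$, and $Z_\sigma$ is the subscheme $u_1=\dots=u_s=1$.

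We extend $u_j$ to $Z'$. Let $\sigma'\supset\sigma$ be a cone of $\sM$ whose open stratum meets $Z'$. Every piece has a solution on $\sigma'$. For each vertex $v$ of $\Gamma$, these combine to a solution $\alpha^v$ on the part of $\Gamma_{\sigma'}$ over $v$. Its slopes $s_a$ on the half-edges $a$ of $\Gamma$ are the same as on $\sigma$. To an edge $e=(a,a')$ from $v$ to $v'$, of length $\ell_e$, assign
\[
\alpha^v(a)+s_a\ell_e-\alpha^{v'}(a'),
\]
where the solutions are evaluated at the vertices carrying $a$ and $a'$. Let $\hol(\zeta)$ be the value of this cochain on $\zeta\in H_1(\Gamma,\Xi)$. It is a linear function on $\sigma'$ which vanishes on $\sigma$, and it is zero for $\zeta\in H_1(K_P)\lambda_P$. The $\alpha^v$ can be translated to form a global solution exactly when the cochain is a coboundary. Hence $\sigma'$ belongs to $U$ exactly when all $\hol(\zeta_j)$ vanish on it.

Over $Z'$, the trivializations of the $\NN_P$ identify their fibers at the half-edges of a vertex. The fibers on the two sides of an edge differ by the twists $\alpha^v(a)$ and $\alpha^{v'}(a')$, and by a power of $T_a^*\otimes T_{a'}^*=\OO(-\ell_e)$. Composing around $\zeta_j$ therefore trivializes $\OO(\hol(\zeta_j))$ over $Z'$. Over $U_\sigma$ this composition computes the holonomy $u_j$. That is, the canonical rational section of $\OO(\hol(\zeta_j))$ equals $u_j^{\pm1}$ in this trivialization.

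Near $Z'$, write $\hol(\zeta_j)=D_j^+-D_j^-$ with effective boundary divisors. These are disjoint, because $\hol(\zeta_j)$ has constant sign on cones. So $u_j$ extends to a morphism $Z'\to\PP^1$ with $u_j^*\OO(1)=\OO(D_j^+)$. It takes the values $0$ and $\infty$ on $D_j^\pm$. It follows that the equations $u_j=1$ cut out $Z_\sigma$ in all of $Z'$.

\emph{Conclusion.} The map $\sT\to\bigoplus_PH^1(C_P,\OO)$ is surjective, with kernel $\OO^s$. So the cosections of the pieces of kind (a) are jointly surjective. Their kernel $N_+$ is an extension of $N'$ by $\OO^s$. By Lemma~\ref{lm:func}, the class $N_+^![U_\sigma]$ pushes forward to
\[
D_1^+\cdots D_s^+\cap N'^![V_\sigma],
\]
which is tautological.

The cosection of $m\in F$ is the composite $\sT\to\bigoplus\chi_P\to\chi_m$, where $P$ runs over the components of $K_m$. The second map is onto, since $\eta_m$ is non-zero on each fiber. Hence the cosections of $F$ are jointly surjective, with a kernel $N_F\supset N_+$, and
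\[
R(\sigma,F)=e(N_F/N_+)\cap N_+^![U_\sigma].
\]
The Euler class is a polynomial in the $c_1(\chi_P)$ and $y_m$. These are combinations of $\psi_1$ and boundary divisors.
\end{proof}

\subsection{Triangulation}

This is the only place where breakability is used.

\begin{thm}\label{thm:triang}
Let $(W,G)$ be breakable, and let $I\subset\{1,\dots,N\}$. Suppose that $K_i$ is a plateau for $f_i$ on $\tau$, for each $i\in I$. Then $R(\tau,\{f_i\}_{i\in I})$ is tautological.
\end{thm}

\begin{proof}
For $m\in\cA$ write $m=\sum a_if_i$, so that $a_i\ge0$ and $\sum a_i=1$. Let $\cA_\tau$ be the set of $m$ such that $\supp m\subset I$ and $K_m:=\bigcap_{i\in\supp m}K_i$ is non-empty. For such $m$ the set $K_m$ is a plateau. The function
\[
\delta_m=\mu_m-\sum a_i\mu_{f_i}
\]
is non-negative on the star of $\tau$, and it vanishes on $\tau$. For a ray $\rho\not\subset\tau$ of the star, let $x_\rho$ be the corresponding coordinate, or boundary divisor. By \eqref{eq:eta},
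\begin{equation}\label{eq:y}
y_m=\sum_ia_iy_{f_i}-\sum_\rho\delta_m(\rho)x_\rho .
\end{equation}

Introduce variables $Y_i$ for $i\in I$, and put
\[
X_\rho=-x_\rho,\qquad Y_m=\sum_ia_iY_i+\sum_\rho\delta_m(\rho)X_\rho .
\]
Fix a cone $\sigma_0\supset\tau$, and keep only the rays $\rho$ of $\sigma_0$. The vectors $Y_m$ lie in the orthant spanned by the $Y_i$ and $X_\rho$. Give $Y_m$ the height $h(m)$, and give $X_\rho$ the height $0$. Since $h$ is generic, this defines a regular triangulation of the orthant.

A maximal cell is a basis $\{Y_m\}_{m\in F}\cup\{X_\rho\}_{\rho\not\subset\sigma}$, where $\tau\subset\sigma\subset\sigma_0$, for which there is a linear form $\ell$ satisfying
\begin{equation}\label{eq:cell}
\begin{aligned}
\ell(Y_m)&\le h(m)&&\text{for }m\in\cA_\tau,\text{ with equality exactly on }F,\\
\ell(X_\rho)&\le0,&&\text{with equality exactly for }\rho\not\subset\sigma .
\end{aligned}
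\end{equation}
In particular $|F|=|I|+\dim\sigma-\dim\tau$. Neither this condition nor the absolute determinant $d_{\sigma,F}$ of the basis depends on the choice of $\sigma_0\supset\sigma$. Integrating an exponential over the orthant and over its cells gives
\[
\frac1{\prod_iY_i\prod_\rho X_\rho}=\sum_{\sigma\subset\sigma_0,\,F}\frac{d_{\sigma,F}}{\prod_{m\in F}Y_m\prod_{\rho\not\subset\sigma}X_\rho}.
\]

Let $x_\sigma$ be the piecewise polynomial which represents the stratum of $\sigma$ in $U_\tau$. It equals the product of the $x_\rho$, $\rho\subset\sigma$, on cones containing $\sigma$, and is zero on the others. Multiply the identity by $\prod X_\rho$. The results for the various $\sigma_0$ are restrictions of a single identity with piecewise polynomial coefficients. Now substitute $Y_i=1+y_{f_i}$. By \eqref{eq:y} this turns $Y_m$ into the unit $1+y_m$. We obtain, in $A^*(U_\tau)$,
\[
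\frac1{\prod_{i\in I}(1+y_{f_i})}=\sum_{\sigma,F}(-1)^{\dim\sigma-\dim\tau}\frac{d_{\sigma,F}\,x_\sigma}{\prod_{m\in F}(1+y_m)} .
\]
By \eqref{eq:R}, it follows that
\begin{equation}\label{eq:triang}
R(\tau,\{f_i\}_{i\in I})=\sum_{\sigma,F}(-1)^{\dim\sigma-\dim\tau}d_{\sigma,F}\;x_\sigma\cap R(\tau,F).
\end{equation}

We claim that each $(\sigma,F)$ in this sum, with the induced plateaus, satisfies the hypothesis of Proposition~\ref{prop:unimod}. Take $\ell$ as in \eqref{eq:cell}. Let $\xi$ be an interior point of $\sigma$ with $x_\rho(\xi)=-\ell(X_\rho)$ for the rays $\rho\not\subset\tau$. Then
\[
\ell(Y_m)=\sum a_i\ell(Y_i)-\delta_m(\xi)=\ell_1(m)-\mu_m(\xi),
\]
where $\ell_1$ is linear in $m$. Let $v$ be a vertex of $\Gamma_\sigma$, and let $I_v$ be the set of $i\in I$ such that $v$ lies over $K_i$. Every element of $F_v$ is supported in $I_v$. Conversely, let $m\in\cA$ be any element supported in $I_v$. Then $m\in\cA_\tau$ and $v$ lies over $K_m$, so at the point $\xi$ we have
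\[
\ell_1(m)-\alpha_m(v)\le\ell_1(m)-\mu_m\le h(m).
\]
Both inequalities are equalities when $m\in F_v$. The left side is linear in $m$. Extend it by giving it very negative values on the $f_i$ with $i\notin I_v$, so that it is at most $h$ on all of $\cA$. By Definition~\ref{df:break}, $F_v$ is part of a basis. This proves the claim.

The cosections of $F$ are thus jointly surjective along $Z_\sigma$, and hence on a neighborhood of its image in $Z_\tau$. On that neighborhood $R(\tau,F)$ is given by a bivariant class, which commutes with the Gysin map of the stratum. So $x_\sigma\cap R(\tau,F)$ is a rational multiple of the push-forward of $R(\sigma,F)$. The theorem follows from \eqref{eq:triang} and Proposition~\ref{prop:unimod}.
\end{proof}

\section{Proof of the Main Theorem}

To apply Theorem~\ref{thm:triang}, we resolve $R\pi_*\LL_i$ by allowing poles at extra points $e_1,\dots,e_b$. Given $k$, let $\Mp\subset\MM_{g,n+b}$ be the open set of curves on which every component that survives in the $n$-pointed stabilization carries at least $k$ of the $e_j$. The longest step, the computation over $\Mp$, is postponed to Lemma~\ref{lm:long}.

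\begin{mainthm}\
\begin{enumerate}
\item If $(W,G)$ is a breakable pair of Fermat type, then every FJRW class with narrow insertions lies in $R^*(\MM_{g,n})$.
\item If $W$ is a non-degenerate homogeneous polynomial of degree $r\ge3$ and $G=\genj$, then every FJRW class, with arbitrary insertions, lies in $RH^*(\MM_{g,n})$.
\end{enumerate}
\end{mainthm}

\begin{proof}
(1) Let $\Lambda$ be a narrow class, and let $\phi:\MM_{g,n+b}\to\MM_{g,n}$ be the forgetful map. By Lemma~\ref{lm:long}, $\phi^*\Lambda$ agrees on $\Mp$ with a tautological class $T$. By Lemma~\ref{lm:theta}, there is a tautological cycle $\theta$, with proper support inside $\Mp$, such that $\phi_*\theta=[\MM_{g,n}]$. Then $\Lambda=\phi_*(\theta\cdot\phi^*\Lambda)=\phi_*(\theta\cdot T)$ is tautological.

(2) The only broad sector is the untwisted one, $\mathscr H$. It is zero if $N=1$. Otherwise, as a local system on the space of non-degenerate forms, it is the primitive middle cohomology of $\{W=0\}\subset\PP^{N-1}$. The monodromy group $\Pi$ acts absolutely irreducibly, and it is either finite or Zariski dense in the isometry group of the intersection form \cite[\S4.4]{De}, \cite{Be}. In particular, the FJRW pairing is proportional to the intersection form.

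The induced form on real $\Pi$-invariant tensors of any given order is definite. If $\Pi$ is finite, the form on $\mathscr H_\R$ is already definite. Otherwise invariant tensors are fixed by the Weil operator, and the Hodge-Riemann relations apply.

We use induction on the number $l$ of broad insertions. The case $l=0$ is (1). After adding a unit insertion, we may assume that there are narrow insertions $\gamma=(\gamma_1,\dots,\gamma_n)$ with $n\ge1$. Write
\[
\Lambda^W_{g,n+l}(\gamma,\,\cdot\,)=\sum_jc_j\otimes u_j\ \in H^*(\MM_{g,n+l})\otimes(\mathscr H^\vee)^{\otimes l},
\]
where both the $c_j$ and the $u_j$ are real and linearly independent. By deformation invariance, each $u_j$ is $\Pi$-invariant. So the matrix $\langle u_i,u_j\rangle$ is invertible.

Glue two copies of $\MM_{g,n+l}$ along their last $l$ points, and pull back the narrow class $\Lambda^W_{2g+l-1,2n}(\gamma,\gamma)$. By (1) and \cite[Appendix]{GP}, the result lies in $RH^*\otimes RH^*$. By the composition axioms it is a sum over the sectors at the $l$ nodes. The terms with at least one narrow node lie in $RH^*\otimes RH^*$ by induction. Hence so does the remaining term $\pm\sum\langle u_i,u_j\rangle\,c_i\otimes c_j$. Since the matrix is invertible, every $c_j$ is tautological.
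\end{proof}

\begin{lm}\label{lm:theta}
Fix $g$, $n$ and $k$. For arbitrarily large $b$ there is a cycle $\theta$ on $\MM_{g,n+b}$ whose class is tautological, whose support lies in $\Mp$, and which pushes forward to $[\MM_{g,n}]$.
\end{lm}

\begin{proof}
Let $P=\PP(\pi_*\omega_{\log}^d)\to\MM_{g,n}$, and put $b=d(2g-2+n)$. Call a section \emph{bad} if, on some component, it has fewer than $k$ simple zeros at smooth unmarked points. On a component of degree $d_v\ge d$, such a section is zero or has at most $d_v/2+O(1)$ distinct zeros. The restrictions of all sections to that component form a space of dimension $d_v-O(1)$. So the bad locus has codimension at least $d/2-O(1)$. For large $d$, a general complete intersection $P_0\subset P$ of dimension $\dim\MM_{g,n}$ misses it. We take the ample class to be a combination of $\OO_P(1)$ and $\kappa_1$.

Apply Section~\ref{ss:log} with $\Xi=\Z$ and $q=d$, with weight $0$ at the original points and $d+1$ at each $e_j$. In \eqref{eq:eta}, let $\mu$ be the minimum of $\alpha$ over the vertices which survive in the $n$-pointed stabilization. The resulting section defines a morphism $\varphi:Z\to P$, and $\varphi^*\OO_P(1)$ is tautological. A simple zero of the section at a smooth unmarked point is the position of exactly one $e_j$. So $\varphi^{-1}(P_0)$ lies over $\Mp$.

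The class $\sT^![U]$ has dimension $\dim P$, and $\varphi$ is \'etale of degree $b!$ over the generic point of $P$. Hence $\varphi_*\sT^![U]=b!\,[P]$. By Lemma~\ref{lm:BN}(1), (L1) and (L2), a suitable multiple of the push-forward of $\varphi^*[P_0]\cap\sT^![U]$ is the required cycle.
\end{proof}

\begin{lm}\label{lm:long}
Let $(W,G)$ be a breakable pair of Fermat type, and let $\gamma_1,\dots,\gamma_n$ be narrow. For $k$ and $b$ large, $\Lambda^W_{g,n+b}(\gamma_1,\dots,\gamma_n,J,\dots,J)$ agrees on $\Mp$ with a tautological class.
\end{lm}

\begin{proof}
Until the last paragraph we work over $\Mp$. Let $C$ be the universal curve and let $E=\sum e_j$. We regard $e_1$ as the first marking.

\emph{Step 1: changing the order of the equations.} Let $\NN_\lambda$ be the universal bundles over $\sJ=\Hom(\Xi,\Jac C)$, trivialized along $e_1$. Let $\mathscr P\to\sJ$ be the stack of twisted curves with bundles $\LL_i$, the given sectors, and compatible isomorphisms $\LL^\lambda\cong\omega_{\log}^{q(\lambda)}\otimes\NN_\lambda^{-1}$. It is a smooth stack, and it is proper, flat and quasi-finite over $\sJ$. The preimage of the zero section is $\W$.

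The points $e_j$ carry the sector $J$. So the derived push-forwards of the $\LL_i$ to the $n$-pointed stabilization are sheaves in a bounded family independent of $b$. For large $k$, we therefore have $R^1\pi_*\LL_i(E)=0$. Thus
\[
R\pi_*\LL_i=[A_i\xrightarrow{\beta_i}B_i],\qquad A_i=\pi_*\LL_i(E),
\]
where $B_i=\bigoplus_jB_{ij}$ is the sum of the line bundles of polar parts at the $e_j$. Let $\mathscr Q=\prod_i\PP(A_i)$ be the fiber product over $\mathscr P$. It has hyperplane classes $H_i$ and universal sections $x_i$, and $\beta_i$ gives a section of $B_i(H_i)$.

Modulo the square of the ideal of $\{\beta_i=0\}$, the twisted differential $x_i^{r_i}$ has simple poles along $E$. Its residues are $r_i\beta_{ij}x_i(e_j)^{r_i-1}$. By Lemma~\ref{lm:res}, over $\W$ the cosection
\[
\sigma_i:B_i(H_i)\to\OO(r_iH_i),\qquad (z_j)\mapsto r_i\sum_jz_jx_i(e_j)^{r_i-1},
\]
is isotropic. It is the cosection which defines Witten's class, and it is surjective by Serre duality. Apply Lemma~\ref{lm:witten} to each factor of \eqref{eq:product}. We find that our class is the push-forward of a sum
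\begin{equation}\label{eq:sum}
\sum_{I\subset\{1,\dots,N\}}\Phi_I\cap\Bigl(\bigoplus_{i\in I}\ker\sigma_i\Bigr)^{!}[\mathscr Q|_\W],
\end{equation}
where each $\Phi_I$ is a polynomial in the $H_i$ and the $c_1(B_{ij})$.

Fix $I$, and put $B_I=\bigoplus_{i\in I}B_i(H_i)$. The locus in $\mathscr Q|_\W$ where $\beta_i=0$ for all $i\in I$ is presented in $\mathscr Q$ by $\sT\oplus B_I$. By Lemma~\ref{lm:res}, the cosections
\[
(t,z)\mapsto\langle t(f_i),x_i^{r_i}\rangle\mp\sigma_i(z),\qquad i\in I,
\]
are isotropic. They are jointly surjective on each of the two summands. Their kernel therefore maps onto $\sT$ with kernel $\bigoplus\ker\sigma_i$, and onto $B_I$ with a kernel $\sT_I\subset\sT$. Two applications of Lemma~\ref{lm:func} give
\begin{equation}\label{eq:swap}
\Bigl(\bigoplus_{i\in I}\ker\sigma_i\Bigr)^{!}[\mathscr Q|_\W]=\sT_I^!\,B_I^![\mathscr Q],
\qquad c(\sT_I)=\frac{c(\sT)}{\prod_{i\in I}(1+r_iH_i)} .
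\end{equation}

\emph{Step 2: marking the zeros.} Add a marked point for each zero of each $x_i$. Apply Section~\ref{ss:log} with the weights
\[
\Theta^{\gamma_l}\ \text{at }p_l,\qquad q-(1,\dots,1)\ \text{at }e_j,\qquad q+\epsilon_i\ \text{at a zero of }x_i .
\]
Write $C'$ for the new universal curve, and call a component of $C'$ \emph{surviving} if it is not contracted in $C$. The curves $C'$ and $C$ have the same Jacobian, so $U$ is proper over $\sJ$.

In $U\times_{\sJ}\mathscr Q$, consider the smooth curves on which the new points are the zeros of the $x_i$. Let $\widetilde U$ be the normalization of the closure of this locus. It is proper over both factors. Over smooth curves $\mathscr Q$ is a gerbe over a product of symmetric powers of $C$. Hence $\widetilde U\to\mathscr Q$ is surjective and generically finite, and we may compute \eqref{eq:swap} on $\widetilde U$, up to a non-zero constant independent of $I$.

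In \eqref{eq:eta}, take $\lambda=f_i$, and let $\mu$ be the minimum of $\alpha_{f_i}$ over the surviving vertices. On $C$ this gives a twisted differential with poles only along $E$, which is non-zero on every fiber over $U$. On $\widetilde U$ it spans the same line as $x_i^{r_i}$, because it does so on a dense open set. This has two consequences. First, $H_i$ is a combination of $\psi_1$ and boundary divisors. Second, $\widetilde U\to U$ is quasi-finite. Being proper and generically one-to-one, it is an isomorphism on coarse spaces, and we identify the rational Chow groups.

Each $\beta_{ij}$ is non-zero when $C'$ is smooth. So its divisor is a boundary divisor, and $\Phi_I$ is a polynomial in $\psi_1$ and boundary divisors. Moreover, $B_I^![\widetilde U]$ is a refined product of effective boundary divisors. It is therefore a sum
\begin{equation}\label{eq:strata}
B_I^![\widetilde U]=\sum_\tau\Psi_\tau\cap[U_\tau],
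\end{equation}
where $\Psi_\tau$ is a polynomial in boundary divisors, and $\beta_i$ vanishes on $U_\tau$ for all $i\in I$.

\emph{Step 3: finding the plateaus.} Fix such a $\tau$ and an $i\in I$. On $U_\tau$, the twisted differential $x_i^{r_i}$ is regular on $C$; at the original markings this uses narrowness. Consider a general point of $U_\tau$. The differential is non-zero on exactly those surviving components where $\alpha_{f_i}$ is minimal. On such a component, its orders as a logarithmic differential are the slopes of $\alpha_{f_i}$. These slopes are thus non-negative, and a slope is zero only at a node of $C$ with non-zero residue. In that case the same holds on the other branch of the node.

In $C'$ such a node may be replaced by a chain of rational curves, with trees attached which carry only new points. The slope of $\alpha_{f_i}$ into a tree or leg containing $\nu$ zeros of $x_i$ is $1+r_i\nu$. By the balancing condition, $\alpha_{f_i}$ is concave along the chain. Its slope is zero at both ends, so it is constant.

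Let $K_i$ consist of the surviving components on which $x_i^{r_i}\ne0$, together with these chains. We have shown that $K_i$ is a plateau for $f_i$. The pull-back of $x_i^{r_i}$ to $C'$ and the differential of this plateau are generically proportional, and both are non-zero on every fiber over $U_\tau$. Hence $r_iH_i=y_{f_i}$ on $U_\tau$. Comparing \eqref{eq:segre}, \eqref{eq:R} and \eqref{eq:swap}, we get
\[
\sT_I^![U_\tau]=R(\tau,\{f_i\}_{i\in I}).
\]

By \eqref{eq:sum}, \eqref{eq:swap} and \eqref{eq:strata}, our class is a constant multiple of the push-forward of
\[
\sum_I\sum_\tau\Phi_I\Psi_\tau\cap R(\tau,\{f_i\}_{i\in I}).
\]
This expression is defined over all of $\MM_{g,n+b}$, since being a plateau is a condition on the cone $\tau$ alone. By Theorem~\ref{thm:triang} and (L1), its push-forward is tautological.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} does not settle the question for every pair $(W,G)$. We have not treated weights which are not reciprocals of integers, nor broad insertions outside the homogeneous case. For $N\ge4$ there are also pairs of Fermat type which are not breakable. For them, Lemma~\ref{lm:theta} and the proof of Lemma~\ref{lm:long} still reduce the narrow theory to the classes $R(\tau,\{f_i\}_{i\in I})$. We do not know whether those classes are always tautological.
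\end{rem}

\end{document}
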